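\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\def\KK{\mathbb{K}}
\def\Sy{\mathbb{S}}
\def\XXX{{\mathcal{X}}}
\def\YYY{{\mathcal{Y}}}
\def\JJJ{{\mathcal{J}}}
\def\gL{\mathfrak{g}}
\def\hL{\mathfrak{h}}
\def\bG{\overline{\Gamma}}

\begin{document}

\title[The symmetric operation in a pre-Lie algebra]{The identities of the symmetric operation in a pre-Lie algebra over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero the symmetrization of a pre-Lie product satisfies no identity besides commutativity, by a theorem of Bergeron and Loday. We show that in characteristic $p>0$ it satisfies an identity of degree $p+1$, and that this identity implies all the other multilinear ones. For odd $p$ we prove more: a commutative algebra embeds into a pre-Lie algebra if and only if it satisfies this identity, and its enveloping pre-Lie algebra then obeys a Poincar\'e--Birkhoff--Witt theorem. We also show that the factorization of the pre-Lie operad conjectured by Bergeron and Loday exists if and only if the characteristic is zero.
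\end{abstract}

\maketitle

\section*{Introduction}

Let $x*y$ be a pre-Lie product over a field of characteristic $p\geq 0$. Its symmetrization $x\#y:=x*y+y*x$ defines a morphism
$$\Phi\colon ComMag\to preLie$$
from the operad of commutative nonassociative algebras. The main theorem of Bergeron and Loday \cite{BL} asserts that $\Phi$ is injective. It is stated with no hypothesis on the field, but it turns out to hold only for $p=0$. In this paper we compute the kernel of $\Phi$ over every field. For $p>0$ it is the ideal generated by one explicit element $H_{p+1}$ of arity $p+1$, which for $p=2$ is the Jacobi identity. For $p\neq2$ we obtain this from a statement about all algebras, free or not: a commutative algebra is a $\#$-subalgebra of a pre-Lie algebra if and only if $p=0$ or it satisfies $H_{p+1}=0$. Its enveloping pre-Lie algebra then has a basis which does not depend on the product, so that we get a PBW-pair in the sense of \cite{MS}.

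Bergeron and Loday also conjectured that $preLie\cong\XXX\circ ComMag$ for some $\Sy$-module $\XXX$. We show that this is true if and only if $p=0$. They report the further suggestion that $preLie$ is a free $ComMag$-bimodule. We show that over no field is it free as a left module.

The closest earlier work is in characteristic zero. A Gr\"obner basis proof of the injectivity was proposed by Dotsenko in \cite{Dot1}. In \cite{Dot2} he points out a gap in it, and derives the injectivity from his proof of the decomposition $preLie\cong Lie\circ\mathcal{T}(CycLie)$ conjectured by Chapoton \cite{Cha}. The free operad $\mathcal{T}(CycLie)$ is a free right $ComMag$-module, and freeness on the right is equivalent to a functorial PBW theorem \cite{DT}. So, for $p=0$, the factorization and the embedding theorem can be deduced from the results stated in these papers. Our proof does not use them and covers $p=0$ along the way, but the new content of our main theorem is the case $p>0$.

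\section{Prerequisite on operads and words}

We work over a field $\KK$ of characteristic $p\geq0$. An $\Sy$-module $\YYY$ is concentrated in arities $n\geq1$, and $\YYY(V)=\bigoplus_n\YYY(n)\otimes_{\Sy_n}V^{\otimes n}$. A \emph{commutative algebra} is a $ComMag$-algebra, with product $x\cdot y$. It need not be associative.

We denote by $U(L)$ the enveloping algebra of a Lie algebra $L$. We use the classical PBW theorem $\mathrm{gr}\,U(L)\cong S(L)$ over $\KK$ and over $\KK[t]$. It holds for every Lie algebra over a Dedekind ring \cite{Car}.

Let $V$ be a vector space with a totally ordered basis $(x_i)$, whose elements are called letters, and let $T=T(V)$ be the tensor algebra. The \emph{content} $\alpha=(\alpha_i)$ of a word records how many times each letter occurs in it. The sums $x^{(\alpha)}$ of all the words of content $\alpha$, for $|\alpha|=k$, form a basis of the space $\Gamma^k\subset V^{\otimes k}$ of symmetric tensors. Let $\bG^k\subset\Gamma^k$ be the span of the elements $\sum_{\sigma\in\Sy_k}v_{\sigma(1)}\cdots v_{\sigma(k)}$ with $v_j\in V$. If $p>0$, it is spanned by the $x^{(\alpha)}$ with all $\alpha_i<p$.

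Let $I\subset T$ be the two-sided ideal generated by $\Gamma^p$ if $p>0$, and put $I=0$ if $p=0$. The \emph{leading word} of a nonzero combination of words of the same content is the lexicographically smallest word occurring in it. For $p>0$ a word is \emph{normal} if no $p$ consecutive letters in it are weakly increasing. The following lemma is of a standard type, cf.\ \cite{Berger} for antisymmetric tensors.

\begin{lemma}\label{words}
Let $p>0$.

{\rm (a)} The leading words of the elements of $I$ are the words which are not normal.

{\rm (b)} We have $\Gamma^2T\cap VI=\Gamma^2I+\Gamma^{p+1}T$. A word which is a leading word both for $\Gamma^2T$ and for $VI$ is a leading word for their intersection.
\end{lemma}

\begin{proof}
(a) We apply the diamond lemma \cite{Bergman} to the relations $x^{(\alpha)}$, $|\alpha|=p$, whose leading words are the weakly increasing words of length $p$. An overlap of two such words is a weakly increasing word $v$, of content $\beta$ say. We have
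$$\sum_{|\alpha|=p}x^{(\alpha)}x^{(\beta-\alpha)}=x^{(\beta)}=\sum_{|\alpha|=p}x^{(\beta-\alpha)}x^{(\alpha)}.$$
Expand the factors $x^{(\beta-\alpha)}$ into words. On each side exactly one term has leading word $v$, and the other terms have greater leading words. Hence the ambiguity is resolvable.

(b) Let $v=v_1v_2v_3\cdots$ be a leading word for $\Gamma^2T$ and for $VI$. Then $v_1\leq v_2$, and $v_2v_3\cdots$ is not normal by (a). So either $v_3v_4\cdots$ is not normal, or $v_1\leq\cdots\leq v_{p+1}$. Thus $v$ is a leading word for $\Gamma^2I$ or for $\Gamma^{p+1}T$. Both spaces lie in $\Gamma^2T\cap VI$, and the two assertions follow.
\end{proof}

\section{Pre-Lie algebras}

A \emph{pre-Lie algebra} $L$ is defined by the relation
$$(x*y)*z-(x*z)*y=x*[y,z],\qquad\text{where }[y,z]:=y*z-z*y.$$
The bracket is a Lie bracket, and the right multiplications make $L$ a right $U(L)$-module. We write $L^+$ for the commutative algebra $(L,\#)$. Over any commutative ring the free pre-Lie algebra has a basis made of the rooted trees with vertices labelled by the generators. The product $Y*Z$ is the sum of the trees obtained by joining the root of $Z$ to a vertex of $Y$, see \cite{CL,DL}. The next lemma extends to quotients the description of free pre-Lie algebras as free modules given in \cite{CL}.

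\begin{lemma}\label{presentation}
Let $k$ be $\KK$ or $\KK[t]$, let $F=k\otimes preLie(V)$, let $J\subset F$ be the ideal generated by a subset $R$, and let $L=F/J$. The right action induces an isomorphism $V\otimes U(L)\cong F/(F*J)$. Moreover $L$ is the quotient of this right $U(L)$-module by the submodule generated by $R$.
\end{lemma}

\begin{proof}
Let a product of trees $Y_1\cdots Y_m\in U(F)$ act on a letter $x$. The result is the tree with root $x$ and branches $Y_1,\dots,Y_m$, plus trees with root $x$ and fewer branches. By the PBW theorem $V\otimes U(F)\to F$ is therefore bijective. The kernel of $U(F)\to U(L)$ is $U(F)J$, and $V\otimes U(F)J$ is mapped onto $F*J$. This gives the first assertion. The submodule $R\,U(F)+F*J$ lies in $J$ and contains $F*J$, so it is an ideal. Since it contains $R$, it equals $J$.
\end{proof}

\subsection{The elements $H_n$}
For a finite set $S$ with $n$ elements we define $H_S\in ComMag[S]$ by $H_{\{a\}}=a$ and
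$$H_S=\sum_{\{S_1,S_2\}}\binom{n-2}{|S_1|-1}\,H_{S_1}\cdot H_{S_2},$$
where the sum is over the unordered partitions of $S$ into two nonempty parts. We write $H_n$ when $S=\{1,\dots,n\}$. The coefficient of a monomial in $H_n$ is the number of orders in which its $n-1$ products can be performed. In particular each \emph{comb} $(\cdots((a_1\cdot a_2)\cdot a_3)\cdots)\cdot a_n$ has coefficient $1$, so $H_n\neq0$. For instance
$$H_3=(1\cdot2)\cdot3+(2\cdot3)\cdot1+(3\cdot1)\cdot2,$$
and $H_4$ is the sum of the $12$ combs plus twice the sum of the $3$ monomials $(a\cdot b)\cdot(c\cdot d)$.

\begin{lemma}\label{identity}
Let $\Sigma_S$ be the sum of all the rooted trees on $S$. Then $\Phi(H_S)=(n-1)!\,\Sigma_S$ over $\mathbb Z$. In particular, if $p>0$, then $H_{p+1}=0$ holds in $L^+$ for every pre-Lie algebra $L$.
\end{lemma}

\begin{proof}
A tree on $S$ occurs in $\sum_{\{S_1,S_2\}}\Sigma_{S_1}\#\Sigma_{S_2}$ once for each of its $n-1$ edges. By induction we get $\Phi(H_S)=(n-2)!\sum\Sigma_{S_1}\#\Sigma_{S_2}=(n-1)!\,\Sigma_S$.
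\end{proof}

This count of rooted trees with ordered edges is the one in Pitman's proof of Cayley's formula \cite{Pit}.

\subsection{Enveloping pre-Lie algebras}
Let $A$ be a commutative algebra with underlying vector space $V$. We call $A$ \emph{admissible} if $p=0$, or if $p>0$ and $A$ satisfies $H_{p+1}=0$. We put
$$E(A):=preLie(V)/(x\#y-x\cdot y),\qquad \gL:=preLie(V)/(x\#y),$$
where $x,y$ range over $V$. The functor $E$ is left adjoint to $L\mapsto L^+$. The graded pre-Lie algebra $\gL$ is its value on $V$ with the zero product.

\section{The identities of the symmetrized product}

\begin{thm}\label{mainthm}
Let $\KK$ be a field of characteristic $p\geq0$.

{\rm (a)} The kernel of $\Phi\colon ComMag\to preLie$ is zero if $p=0$. If $p>0$, it is the operadic ideal generated by $H_{p+1}$.

{\rm (b)} If $p\neq2$, a commutative algebra embeds into $L^+$ for some pre-Lie algebra $L$ if and only if it is admissible. If $p=2$, it does so if and only if it is admissible and satisfies $x\cdot x=0$.

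{\rm (c)} Let $p\neq2$ and let $A$ be admissible, with underlying space $V$. Let $N\subset preLie(V)$ be any graded complement to the ideal generated by $V\#V$. Then the projection $N\to E(A)$ is bijective.
\end{thm}

\begin{proof}
{\bf Plan of the proof.} If $p=2$, then $ComMag/(H_3)$ is the operad $Lie$, and the algebras described in (b) are the Lie algebras. Since associative algebras are pre-Lie, (a) and (b) follow from Lemma \ref{identity}, the equality $x\#x=0$ and the classical PBW theorem.

From now on $p\neq2$. Part (c) and Lemma \ref{identity} imply (b), because $V\subset N$. By (b), an element of $\ker\Phi$ is an identity of the free admissible algebras, and this gives (a). So it remains to prove (c).

For a Lie algebra $\mathfrak a$ containing $V$, the inclusions $\Gamma^k\subset\Gamma^{k-1}\otimes V$ give maps of right $U(\mathfrak a)$-modules
$$d\colon\Gamma^k\otimes U(\mathfrak a)\to\Gamma^{k-1}\otimes U(\mathfrak a).$$
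For instance $d((xy+yx)\otimes u)=x\otimes yu+y\otimes xu$. Let $M(\mathfrak a)$ be the cokernel of $d$ for $k=2$. Lemma \ref{presentation} says that $M(\gL)=\gL$. There are four steps.

-- step 1. We show that a Lie element of $T$ which lies in $\Gamma^2T+I$ lies in $I$.

-- step 2. We identify the Lie subalgebra of $\gL$ generated by $V$.

-- step 3. We compute the kernel of $d$ on $\Gamma^2\otimes U(\gL)$.

-- step 4. We show that the identity $H_{p+1}=0$ lifts this kernel along the deformation of $\gL$ to $E(A)$, and we deduce (c).

\medskip

{\bf Step 1.} We want to prove that
\begin{equation}\label{key}
Lie(V)\cap(\Gamma^2T+I)\subset I.
\end{equation}
We first treat multilinear elements. For a finite set $S$ of letters, let $T[S]$ be the span of the words in which each letter of $S$ occurs once and no other letter occurs. Let $\gamma_S$ be the sum of these words. We expand $f\in T[S]$ along its first letters as $f=\sum_a af_a=\sum_{a,b}abf_{ab}$. Let $\delta_j\colon T[S]\to T[S\setminus j]$ erase the letter $j$, so that $\delta_j\gamma_S=|S|\,\gamma_{S\setminus j}$.

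For distinct $i,j\in S$ we define $\partial_{ij}\colon T[S]\to T[S\setminus j]$ by
$$\partial_{ij}(y\,i\,y'j\,y'')=y\,i\,y'y'',\qquad \partial_{ij}(y\,j\,y'i\,y'')=-y\,i\,y'y'',$$
where $y,y',y''$ are words. Up to renaming a letter we have $\partial_{ji}=-\partial_{ij}$. Moreover $\partial_{ij}\gamma_S=0$ and
\begin{equation}\label{first}
(\partial_{ij}f)_a=\partial_{ij}(f_a)\quad(a\neq i,j),\qquad (\partial_{ij}f)_i=\delta_jf_i-\delta_if_j.
\end{equation}

{\bf Claim 1.} The operators $\partial_{ij}$ preserve $I$, $\Gamma^2T$ and the Lie elements.

{\it Proof of claim 1.} Consider $y\gamma_By'$, where $B\subset S$ and $y,y'$ are words. If $i,j\in B$, its image is zero. If one of $i,j$ is in $B$ and the other occurs in $y$, a letter is erased from $\gamma_B$, which produces a factor $|B|$. In all other cases the image has, up to sign, the same form, with the same $|B|$ and the same length of $y$. For $I$ we take $|B|=p$. For $\Gamma^2T$ we take $|B|=2$ and $y$ empty.

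The Lie elements of $T[S]$ are spanned by the left-normed brackets beginning with $i$, and $\partial_{ij}$ commutes with bracketing by letters other than $i,j$. So it suffices to consider $[P,j]$, where $P$ is a Lie monomial containing $i$. We have $\partial_{ij}[P,j]=P+i\,\delta_iP$. This is $2P$ if $P=i$, and it is $P$ otherwise, since then $\delta_iP=0$.

\smallskip

{\bf Claim 2.} Let $f\in T[S]$ and $n=|S|$. If $p>0$, suppose that $n\leq p$.

{\rm (i)} If $\partial_{ij}f=0$ for all $i\neq j$, then $f\in\KK\gamma_S$.

{\rm (ii)} If $n\geq2$ and $\partial_{ij}f\in\Gamma^2T$ for all $i\neq j$, then $f\in\Gamma^2T$.

{\it Proof of claim 2.} (i) This is clear for $n\leq1$. For $n\geq2$, induction and (\ref{first}) give $f_a=c_a\gamma_{S\setminus a}$ with $(n-1)(c_i-c_j)=0$. So the $c_a$ are all equal.

(ii) Put $s_{ab}=f_{ab}-f_{ba}$. We must show that these elements vanish. For $n=2$ we have $\partial_{ij}f=s_{ij}\,i$, and $\Gamma^2T$ is zero in degree one. Let $n\geq3$. The hypothesis gives $\partial_{ij}s_{ab}=0$ for $i,j\notin\{a,b\}$. By (i), $s_{ab}=c_{ab}\gamma_{S\setminus\{a,b\}}$ with $c_{ab}=-c_{ba}$. For distinct $i,j,b$ we get from (\ref{first})
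$$0=(\partial_{ij}f)_{ib}-(\partial_{ij}f)_{bi}=(s_{ij})_b+\delta_js_{ib}-\delta_is_{jb},$$
that is, $c_{ij}=(n-2)(c_{jb}+c_{bi})$. Hence $(n-1)c_{ij}=(n-2)(c_{ij}+c_{jb}+c_{bi})$. The right-hand side is cyclically invariant, so $c_{ij}=c_{jb}$ for all distinct $i,j,b$. If $n=3$, this gives $c_{ij}=2c_{ij}$. If there is a fourth letter $l$, it gives $c_{ij}=c_{jb}=c_{bl}=c_{lj}=c_{ji}=-c_{ij}$. In both cases $c_{ij}=0$.

\smallskip

{\bf Claim 3.} Let $S$ be arbitrary. If $w\in T[S]$ and $\partial_{ij}w\in I$ for all $i\neq j$, then $w\in I+\KK\gamma_S$.

{\it Proof of claim 3.} For $p=0$ this is claim 2(i), so let $p>0$. The elements of $I+\KK\gamma_S$ satisfy the hypothesis. Hence, if there is a counterexample $w$, there is one whose leading word is normal and not increasing. Write this word as
$$y\,a\,b_1\cdots b_r,\qquad a>b_1,\quad b_1<\cdots<b_r,\quad 1\leq r\leq p-1.$$
Call a word \emph{late} if its prefix of the same length as $y$ is lexicographically greater than $y$. Put $S_0=\{a,b_1,\dots,b_r\}$. Then $w=yf+(\text{late words})$, where $f\in T[S_0]$ has leading word $ab_1\cdots b_r$.

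Let $i>j$ be in $S_0$. Then $\partial_{ij}$ sends a late word to a late word, up to sign. Indeed, neither $i$ nor $j$ occurs before the first position where the word differs from $y$, so the letter in this position is kept or is changed from $j$ to $i$. Therefore
\begin{equation}\label{late}
y\,\partial_{ij}f+(\text{late words})\in I.
\end{equation}

If $y$ is empty, then $\partial_{ij}f$ is an element of $I$ of degree $r<p$, so it is zero. Otherwise let $c$ be the last letter of $y$. Write $y=y_1y_2$, where $y_2$ is the longest increasing suffix of $y$. Let $C$ be the set of letters of $y_2$ and put $k=p-|C|\geq1$. Let $Q\subset T[S_0\setminus j]$ be the span of the products $\gamma_Bz$, where $z$ is a word and $B$ consists of $k$ letters greater than $c$. We assert that $\partial_{ij}f\in Q$.

To see this, note that
$$y_1\gamma_{C\cup B}\,z=y\,\gamma_Bz+(\text{late words})$$
belongs to $I$. So (\ref{late}) remains true when $\partial_{ij}f$ is replaced by any $g\in\partial_{ij}f+Q$. By reduction of leading words we can choose $g$ so that none of its words begins with $k$ increasing letters greater than $c$. Suppose that $g\neq0$, with leading word $z$. Since $y$ is normal and $z$ has length $r<p$, the word $yz$ is normal. But it is the leading word of an element of $I$, which contradicts Lemma \ref{words}. Hence $g=0$ and $\partial_{ij}f\in Q$.

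If $y$ is empty or $k\geq2$, we have shown that $\partial_{ij}f\in\Gamma^2T$ for all $i>j$ in $S_0$, hence for all $i\neq j$. Since $|S_0|\leq p$, claim 2(ii) gives $f\in\Gamma^2T$. Then $b_1ab_2\cdots b_r$ occurs in $f$, although it is smaller than the leading word. This is a contradiction.

If $k=1$, then $a<c$ because $ya$ is normal. So no word of any $\partial_{ij}f$ with $i>j$ begins with $a$. Taking $i,j\neq a$ and using claim 2(i), we get $f_a=\lambda\gamma_{S_0\setminus a}$ with $\lambda\neq0$. Also $f_{b_1}=0$, since $b_1<a$. Taking $(i,j)=(a,b_1)$ in (\ref{first}) now gives $r\lambda=0$, which is again a contradiction. Claim 3 is proved.

\smallskip

We now prove (\ref{key}) for a multilinear element $P\in T[S]$, by induction on $|S|$. If $|S|=1$, then $P=0$. If $|S|\geq2$, claim 1 and the induction hypothesis give $\partial_{ij}P\in I$. So $P\in\lambda\gamma_S+I$ by claim 3. If $0<p\leq|S|$, then $\gamma_S\in I$ and we are done. Otherwise $P=\lambda\gamma_S$. The coefficients of the Lie element $P$ sum to zero, so $\lambda\,|S|!=0$ and $P=0$.

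Finally, let $P$ be an element of the left-hand side of (\ref{key}) of any content $\alpha$. Let $\pi$ be the polarization: substitute for each $x_i$ a sum of $\alpha_i$ new letters and keep the multilinear part. It preserves $I$, $\Gamma^2T$ and the Lie elements, so $\pi(P)\in I$. If $p=0$, this gives $P=0$. Suppose that $p>0$ and $P\notin I$. Choose $P'\in P+I$ with normal leading word $v$, and order the new letters compatibly with the old ones. The leading word of $\pi(P')$ is obtained from $v$ by replacing the occurrences of each letter with its new letters in increasing order. This word is normal, while $\pi(P')\in I$. This contradicts Lemma \ref{words}, and (\ref{key}) is proved.

\medskip

{\bf Step 2.} If $p>0$, we have $(\mathrm{ad}\,x)^{p-1}y=\sum_mx^myx^{p-1-m}$ in $T$. Polarizing this formula shows that $\bG^p\subset Lie(V)$. Let $\hL$ be the quotient of $Lie(V)$ by the ideal generated by $\bG^p$, so that $U(\hL)=T/(\bG^p)$. If $p=0$, let $\hL=Lie(V)$.

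For $p>0$ the elements $z_i:=x_i^p$ are central in $U(\hL)$, because $[x_i^p,y]=(\mathrm{ad}\,x_i)^py=0$ for $y\in V$. Since $\Gamma^p$ is spanned by $\bG^p$ and the $x_i^p$, we have $T/I=U(\hL)/(z_i)$. Apply the PBW theorem to a basis of $\hL$ containing the letters. It shows that $U(\hL)$ is a free module over the polynomial ring in the $z_i$. A basis is given by the ordered monomials in which every letter has exponent less than $p$. In particular $\hL\to T/I$ is injective, and this also holds for $p=0$.

Let $\theta\colon VT\to\gL$ send $v_1v_2\cdots v_n$ to $(\cdots(v_1*v_2)\cdots)*v_n$. For a Lie element $P'$ we have $\theta(PP')=\theta(P)*\varphi(P')$, where $\varphi\colon Lie(V)\to\gL$ is the Lie morphism extending the identity of $V$. By induction $\theta=\varphi$ on $Lie(V)$. Since $\theta$ vanishes on $\Gamma^2T$, the morphism $\varphi$ factors through $\hL$.

\smallskip

{\bf Claim 4.} The morphism $\hL\to\gL$ is injective.

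{\it Proof of claim 4.} Let $\hL'$ be its image. The left $U(\hL')$-module $U(\gL)$ is free, with a basis containing $1$. Hence $M(\hL')$ embeds into
\begin{equation}\label{induced}
M(\hL')\otimes_{U(\hL')}U(\gL)=M(\gL)=\gL.
\end{equation}
Suppose that $\hL\to\hL'$ is injective in degrees less than $n$. Then $U(\hL)=U(\hL')$ in these degrees, so $M(\hL)=M(\hL')$ in degree $n$. Let $P\in Lie(V)$ have degree $n$ and satisfy $\theta(P)=0$. Then $P$ vanishes in $M(\hL)$, so $P\in\Gamma^2T+I$. By (\ref{key}) we get $P\in I$, and therefore $P$ vanishes in $\hL$.

\medskip

{\bf Step 3.} We describe the relations among the relations of $\gL$.

\smallskip

{\bf Claim 5.} The kernel of $d\colon\Gamma^2\otimes U(\gL)\to V\otimes U(\gL)$ is zero if $p=0$. If $p>0$, it is generated as a right $U(\gL)$-module by the elements
\begin{equation}\label{syzygy}
\sum_{\sigma\in\Sy_{p+1}}v_{\sigma(1)}v_{\sigma(2)}\otimes v_{\sigma(3)}\cdots v_{\sigma(p+1)},\qquad v_j\in V.
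\end{equation}

{\it Proof of claim 5.} By claim 4, $U(\gL)$ is a free left module over $U:=U(\hL)$. So it suffices to prove the claim with $U$ in place of $U(\gL)$. If $p=0$, then $d$ is the inclusion $\Gamma^2T\subset VT$.

Let $p>0$, and let $e_i$ be the content of the letter $x_i$. Put
$$\tau_ix^{(\alpha)}=x^{(\alpha-e_i)},\qquad \mu_ix^{(\alpha)}=x^{(\alpha+pe_i)},$$
with $\tau_ix^{(\alpha)}=0$ if $\alpha_i=0$. The $\tau_i$ commute and $d=\sum_i\tau_i\otimes x_i$, so
$$d^p=\sum_{|\beta|=p}\tau^\beta\otimes x^{(\beta)}=\sum_i\tau_i^p\otimes z_i.$$
The submodule generated by the elements (\ref{syzygy}) is $\Omega:=d^{p-1}(\bG^{p+1}\otimes U)$. The formula for $d^p$ shows that $d\Omega=0$.

Define $\kappa_i:=d^{p-1}\mu_i\colon V\otimes U\to\Gamma^2\otimes U$. Since $p>2$, we have $d^p\mu_i=z_i$ on $V\otimes U$ and on $\Gamma^2\otimes U$. Moreover $d\mu_i-\mu_id=(\tau_i\mu_i-\mu_i\tau_i)\otimes x_i$. The operator $\tau_i\mu_i-\mu_i\tau_i$ sends $x^{(\alpha)}$ to $x^{(\alpha+(p-1)e_i)}$ if $\alpha_i=0$, and to zero otherwise. So it maps $\Gamma^2$ into $\bG^{p+1}$. We obtain
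$$d\kappa_i=z_i\ \text{ on }V\otimes U,\qquad \kappa_id\equiv z_i\pmod\Omega\ \text{ on }\Gamma^2\otimes U.$$
Consequently $z_j\kappa_i=\kappa_id\kappa_j\equiv z_i\kappa_j\pmod\Omega$.

Now let $b\in\Gamma^2\otimes U$ satisfy $db=0$. By Lemma \ref{words}(b) we can write $b=d^{p-1}b'+\sum_iz_ib_i$ with $b'\in\Gamma^{p+1}\otimes U$ and $b_i\in\Gamma^2\otimes U$. We have $\Gamma^{p+1}=\bG^{p+1}+\sum_i\mu_iV$ and $z_ib_i\equiv\kappa_idb_i$. Hence $b\equiv\sum_i\kappa_ic_i\pmod\Omega$ for finitely many $c_i\in V\otimes U$. Applying $d$ gives $\sum_iz_ic_i=0$. Since $V\otimes U$ is free over the polynomial ring in the $z_i$, exactness of the Koszul complex gives $c_i=\sum_jz_jc_{ij}$ for an alternating family $(c_{ij})$. Therefore
$$b\equiv\sum_{i<j}(z_j\kappa_i-z_i\kappa_j)c_{ij}\equiv0\pmod\Omega.$$

\medskip

{\bf Step 4.} We homogenize the relations of $E(A)$, as is done for associative algebras in \cite{BG}. Let $F=\KK[t]\otimes preLie(V)$, with $V$ and $t$ in degree one. Let $J$ be the ideal generated by the elements
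$$r(x,y):=x\#y-t\,x\cdot y,\qquad x,y\in V,$$
and let $L=F/J$. Then $L/tL=\gL$ and $L/(t-1)L=E(A)$. Let $q\colon F\to V\otimes U(L)$ be the quotient map of Lemma \ref{presentation}, where $U(L)$ is taken over $\KK[t]$. By that lemma $L$ is the cokernel of
$$D\colon\Gamma^2\otimes U(L)\to V\otimes U(L),\qquad D((xy+yx)\otimes u)=q(r(x,y))\,u.$$
This map is well defined because $p\neq2$. Modulo $t$ it is the map $d$ of claim 5.

\smallskip

{\bf Claim 6.} Every homogeneous element of $\ker d$ lifts to a homogeneous element of $\ker D$.

{\it Proof of claim 6.} We may assume that $p>0$, and it suffices to lift (\ref{syzygy}). Let $m$ be a commutative monomial of degree $n$ in elements of $V$. Let $m_\#\in F$ be its value for the product $\#$, and let $m_0\in F$ be $t^{n-1}$ times its value in $A$. Then $m_\#-m_0\in J$. If $m=m'\cdot m''$, we have, modulo $F*J$,
$$m_\#-m_0\equiv(m'_\#-m'_0)*m''_\#+(m''_\#-m''_0)*m'_\#+r(m'_0,m''_0).$$
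Define $\rho(m)\in\Gamma^2\otimes U(L)$ by $\rho(m)=0$ if $n=1$, and
$$\rho(m)=\rho(m')\,m''_0+\rho(m'')\,m'_0+(m'_0m''_0+m''_0m'_0)\otimes1,$$
where the powers of $t$ are moved to the second factor. By induction $D\rho(m)=q(m_\#-m_0)$.

Extend these maps linearly and apply them to $H=H_{p+1}(v_1,\dots,v_{p+1})$. We have $H_\#=0$ by Lemma \ref{identity}, and $H_0=0$ because $A$ is admissible. So $D\rho(H)=0$. Modulo $t$, the element $m_0$ vanishes unless $n=1$. Hence, modulo $t$, the map $\rho$ vanishes on the monomials which are not combs, and it sends $(\cdots(v_1\cdot v_2)\cdots)\cdot v_n$ to $(v_1v_2+v_2v_1)\otimes v_3\cdots v_n$. Every comb has coefficient $1$ in $H$, so $\rho(H)$ lifts (\ref{syzygy}). Claim 6 is proved.

\smallskip

Consider the map $\varepsilon\colon\KK[t]\otimes N\to L$. It is bijective modulo $t$, hence surjective by induction on the degree. We show by induction that it is injective. This is clear in degree one. Assume it in degrees at most $n$.

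The symmetric algebra of the $\KK[t]$-module $L$ then agrees, in degrees at most $n$, with that of the free module $\KK[t]\otimes N$. So multiplication by $t$ is injective on its part of degree $n-1$. By the PBW theorem over $\KK[t]$, it is also injective on $U(L)_{n-1}$.

Let $\xi\in V\otimes U(L)_{n-1}$ represent an element of $L_n$ killed by $t$. Then $t\xi=D\eta$ for some homogeneous $\eta$, whose reduction modulo $t$ lies in $\ker d$. By claim 6, $\eta=\eta_0+t\eta_1$ with homogeneous $\eta_0,\eta_1$ and $D\eta_0=0$. Thus $t(\xi-D\eta_1)=0$, and so $\xi=D\eta_1$. This shows that $t$ is injective on $L_n$.

An element of $\ker\varepsilon$ of degree $n+1$ has the form $tf$, since $\varepsilon$ is injective modulo $t$. By what precedes $\varepsilon(f)=0$, so $f=0$. Hence $\varepsilon$ is bijective in all degrees. Putting $t=1$ gives (c).
\end{proof}

\section{Comparison with magmatic, Lie and Jordan algebras}

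\subsection{The operad of the symmetrized product}
Let $\JJJ$ be the image of $\Phi$. By Theorem \ref{mainthm} it is $ComMag$ for $p=0$, it is $Lie$ for $p=2$, and it is $ComMag/(H_{p+1})$ for every $p>0$. For odd $p$ the identity $H_{p+1}=0$ thus plays the role that the Jacobi identity plays for the commutator of an associative algebra. In contrast with Jordan algebras, there are neither special identities nor exceptional algebras. For an $\Sy$-module $\YYY$ put $f_\YYY(s)=\sum_n\dim\YYY(n)\,s^n/n!$.

\begin{cor}
If $p>0$, then $f_\JJJ$ is the compositional inverse of
$$\omega(s)=\sum_{k\geq0}\left(\frac{s^{kp+1}}{(kp+1)!}-\frac{s^{kp+2}}{(kp+2)!}\right).$$
For $p=3$ the dimensions of the spaces $\JJJ(n)$ are $1,1,3,14,91,756,\ldots$
\end{cor}

\begin{proof}
For $p=2$ we have $\omega=1-e^{-s}$ and $f_{Lie}=-\log(1-s)$. Let $p$ be odd. Denote by $f_\gL,f_\hL,f_U,f_M$ the series of the multilinear parts of $\gL,\hL,U(\hL),M(\hL)$. By (\ref{induced}) and the PBW theorem,
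$$f_\gL=f_M\exp(f_\gL-f_\hL),\qquad f_U=\exp f_\hL.$$

By Lemma \ref{words}(a), $f_U$ counts the normal multilinear words. In multilinear degrees $M(\hL)=VT/(\Gamma^2T+VI)$. By Lemma \ref{words}(b) and a dimension count, a leading word for $\Gamma^2T+VI$ is a leading word for one of the two summands. So $f_M$ counts the normal multilinear words whose longest increasing prefix has length one.

The product $\omega f_U$ counts the factorizations of multilinear words into an increasing word of length $j\geq1$ and a normal word. The weight is $1$ if $j\equiv1$, it is $-1$ if $j\equiv2$ modulo $p$, and it is $0$ otherwise. Fix a word, and let $r$ be the length of its longest increasing prefix. It contributes only if the rest of the word is normal, and then $j$ ranges from $\max(1,r-p+1)$ to $r$. The total weight is $1$ if $r=1$ and $0$ otherwise. Thus $f_M=\omega f_U$, and $f_\gL\exp(-f_\gL)=\omega$.

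By adjunction $E(\JJJ(W))=preLie(W)$ for any space $W$. Apply Theorem \ref{mainthm}(c) with a basis of monomials of $\JJJ(W)$ as letters, and with $N$ graded by content. The multilinear parts give $f_{preLie}=f_\gL\circ f_\JJJ$. Since $f_{preLie}\exp(-f_{preLie})=s$, we get $\omega\circ f_\JJJ=s$.
\end{proof}

\begin{cor}
Over a commutative ring $k$, the map $ComMag(n)\to preLie(n)$ is injective if and only if $(n-1)!$ is not a zero divisor in $k$.
\end{cor}

\begin{proof}
If $(n-1)!\,a=0$ with $a\neq0$, then $aH_n$ is a nonzero element of the kernel. Conversely, by Theorem \ref{mainthm}(a) the integer matrix of the map is injective over $\mathbb Q$ and modulo every prime $p\geq n$. So its invariant factors divide a power of $(n-1)!$.
\end{proof}

\subsection{$NAP$-algebras and Zinbiel algebras}
The first proof in \cite{BL} replaces the pre-Lie product by the $NAP$-product, which grafts on the root only. This replacement changes the kernel in general. For $p=2$ the image of $H_3$ in $NAP(3)$ is the sum of the six linear trees, whereas $\Phi(H_3)=0$.

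The operator $\partial_{ij}$ is dual to the substitution of a commutator in the free Zinbiel algebra. In characteristic zero, claim 2(ii) is the dual form of the description of iterated Zinbiel commutators in \cite{DIM}. Likewise claim 2(i) and (\ref{key}) are close to the theorem that these commutators generate the shuffle algebra \cite{DLPR}. The additional ingredient needed in characteristic $p$ is claim 3.

\section{The factorization of $preLie$}

The following statement settles the conjecture of \cite[Section 5]{BL} over every field.

\begin{thm}\label{splitting}
There exists an $\Sy$-module $\XXX$ such that $preLie\cong\XXX\circ ComMag$ as $\Sy$-modules if and only if $p=0$. In this case there is such an isomorphism of right $ComMag$-modules.
\end{thm}

\begin{proof}
Let $p=0$. In $preLie(n)$ choose an $\Sy_n$-stable complement $\XXX(n)$ to the submodule generated by the operations $f(x_1\#x_2,x_3,\dots,x_n)$. We can take $N=\XXX(V)$ in Theorem \ref{mainthm}(c). For $A=ComMag(W)$ we have $E(A)=preLie(W)$. So the morphism of right modules $\XXX\circ ComMag\to preLie$ given by composition is bijective on every space $W$, and hence is an isomorphism.

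Now let $p>0$ and suppose that $\XXX$ exists. Its components are finite dimensional. We first show that their coinvariants satisfy
\begin{equation}\label{coinv}
\XXX(n)_{\Sy_n}=0\qquad\text{for all }n\geq2.
\end{equation}
Let $W$ be a positively graded space with Hilbert series $w=\sum_kw_ks^k$. For an $\Sy$-module $\YYY$ with finite dimensional components, let $h_\YYY(w)$ be the Hilbert series of $\YYY(W)$, formed without Koszul signs. The space $\YYY(n)\otimes_{\Sy_n}W^{\otimes n}$ is a direct sum, over the multisets of $n$ basis vectors, of the coinvariants of $\YYY(n)$ under the corresponding Young subgroups. So each coefficient of $h_\YYY(w)$ is a polynomial in the $w_k$. This defines $h_\YYY(w)$ for every $w\in s\mathbb Q[[s]]$.

Put $c=h_{ComMag}(w)$ and $f=\sum_kf_ks^k=h_{preLie}(w)$. The decomposition of trees at the root, and the assumed isomorphism, give
$$c=w+\frac{c(s)^2+c(s^2)}2,\qquad f=w\prod_{k\geq1}(1-s^k)^{-f_k},\qquad f=h_\XXX(c).$$
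These equalities hold when the $w_k$ are nonnegative integers, hence for all $w$. The first two determine $c$ and $f$ recursively, and for $w=s-s^2$ their solutions are $c=s$ and $f=s$. Thus $h_\XXX(s)=s$, which gives (\ref{coinv}).

If $p=2$, then $\XXX(2)$ has dimension one and is therefore the trivial module. This contradicts (\ref{coinv}).

Let $p$ be odd and $n=p+1$. The trees in which the root is adjacent to all other vertices form an $\Sy_n$-orbit of size $p+1$, which is prime to $p$. So the trivial module is a direct summand of $preLie(n)$. On the other hand $(\XXX\circ ComMag)(n)=\XXX(n)\oplus P$. Here $P$ is a direct sum of modules induced from the stabilizers of forests of binary trees with $n$ labelled leaves, not all of them isolated. Such a forest has at least one, and fewer than $p$, pairs of sibling leaves. An automorphism of order $p$ would fix each pair, hence at least two leaves. But an element of order $p$ of $\Sy_{p+1}$ has only one fixed point. So the stabilizers have order prime to $p$, and $P$ is projective.

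The trivial module of $\Sy_{p+1}$ is not projective. By the Krull--Schmidt theorem it is therefore a summand of $\XXX(n)$, which contradicts (\ref{coinv}).
\end{proof}

\subsection{The $\Sy$-module $\XXX$}
For $p=0$ we have $\XXX(V)\cong\gL$ and $\hL=Lie(V)$. So (\ref{induced}), the PBW theorem and semisimplicity give an isomorphism of Schur functors
$$\XXX(V)\cong\bigl(V\oplus(\Lambda^2V\otimes T(V))\bigr)\otimes S\bigl(\XXX(V)/Lie(V)\bigr).$$
It determines $\XXX$ recursively and yields the dimensions $1,1,3,16,120,1146,13258$ predicted in \cite{BL}.

\subsection{Left module structure}
It is suggested in \cite[Section 5]{BL} that $\XXX\cong ComMag\circ\mathcal Z$ for some $\mathcal Z$. This cannot hold, since $\XXX(2)$ is the sign representation while $ComMag(2)$ is trivial. Freeness of $preLie$ as a left $ComMag$-module is asserted in a remark in the arXiv version of \cite{Dot1}, as a consequence of the Gr\"obner basis withdrawn in \cite{Dot2}. It fails as well.

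\begin{prop}
Over any field, if $\dim W\geq4$, then $preLie(W)^+$ is not a free commutative algebra. Hence $preLie$ is not a free left $ComMag$-module.
\end{prop}

\begin{proof}
For a free commutative algebra $A$ the product $S^2A\to A$ is injective. Define a symmetric matrix $(c_{ij})$ of size $4$ by $c_{12}=c_{34}=1$, $c_{23}=c_{14}=-1$, and zero at the other unordered pairs. Its rows sum to zero. Consider
$$\sum_{\{Y,Z\}}c_{\mathrm{root}(Y),\mathrm{root}(Z)}\;Y\#Z,$$
where the sum is over the forests of two rooted trees on $\{1,2,3,4\}$. It is the image of a nonzero element of $S^2(preLie(W))$. A tree with root $i$ arises once for each vertex $j\neq i$, namely from the forest obtained by cutting the edge between $j$ and its parent. So its coefficient is $\sum_{j\neq i}c_{ij}=0$, and the sum vanishes.
\end{proof}

\end{document}
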